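# The groups $G_2(p^2)$ and $G_2(p^3)$ as Galois groups over $\mathbb Q(t)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the regular inverse Galois problem over $\mathbb Q$ for two infinite families of exceptional simple groups over non-prime fields: $G_2(p^2)$ for $7/8$ of the primes and $G_2(p^3)$ for $8/9$ of the primes. The covers have four branch points and are not rigid. They are parametrized by forms of the modular curves $X_1(m)$.

## Introduction

Let $G$ be a finite group. We call $G$ *regular over* $\mathbb Q$ if it is the Galois group of an extension $E/\mathbb Q(t)$ in which $\mathbb Q$ is algebraically closed. By Hilbert's irreducibility theorem, $G$ is then the group of infinitely many linearly disjoint Galois extensions of $\mathbb Q$.

**Regular Inverse Galois Problem:** Is every finite group regular over $\mathbb Q$?

The question is open even for simple groups, and little is known for the exceptional groups of Lie type. Over prime fields one can use rigid triples. In this way Thompson [Th] and Feit and Fong [FF] realized $G_2(p)$ for $p\ge5$. The groups $F_4(p)$ and $E_8(p)$ are treated in good characteristic in [GLY] and [GM]; see also [Yu] and [MM].

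Non-prime fields are harder, because the generators must have traces outside $\mathbb F_p$ while the cover must be defined over $\mathbb Q$. Khare, Larsen and Savin [KLS] used automorphic forms to realize groups $G_2(p^k)$ over $\mathbb Q$ with $k$ unbounded. Further large image theorems in type $G_2$ are due to Zenteno [Ze] and Dai [Da]. These methods produce number fields, not regular extensions. We know of no earlier infinite family of groups $G_2(q)$, with $q$ not prime, which was shown to be regular over $\mathbb Q$. This article provides two.

**Theorem 1:** *Let $p\ge 5$ be a prime.*

1. *If $p\not\equiv\pm1,\pm49 \pmod{120}$, then $G_2(p^2)$ is regular over $\mathbb Q$.*
2. *If $p\not\equiv\pm1,\pm8\pmod{63}$, then $G_2(p^3)$ is regular over $\mathbb Q$.*
3. *The group $G_2(8)$ is regular over $\mathbb Q$.*

*The extensions have four branch points. In the first two cases the ramification indices are $3,3,3,2p$.*

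The two sets of primes have densities $7/8$ and $8/9$. The remaining primes and the higher exponents are not settled here.

We prove the theorem in Section 2, along the following lines. Boalch and Paluba [BP] showed that triples in the smallest semisimple class of $G_2(\mathbb C)$ are described, compatibly with braiding, by a family of cubic surfaces. One member of this family is Cayley's cubic. It carries the finite braid orbits of Picard's solutions of the sixth Painlevé equation, one for each integer $m$; see [CL]. We lift such an orbit to $G_2(q)$, where $\mathbb F_q=\mathbb F_p(\zeta_m+\zeta_m^{-1})$, and show that the triples generate this group. We then prove that the resulting component of the Hurwitz space is defined over $\mathbb Q$ and contains a form of $X_1(m)$. For $m=5,7,8,9,12$ this curve is $\mathbb P^1_{\mathbb Q}$.

The idea of reaching the coefficient field $\mathbb Q(\zeta_m+\zeta_m^{-1})$ through torsion points of elliptic curves goes back, in type $A_1$, to Mestre [Me]. Triples in the same class of $G_2$, generating $\mathrm{SU}_3(3)$, appear in [BP] and in work of Roberts [Ro].

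## 1 Preliminaries

### 1.1 Hurwitz spaces and braid orbits

Let $G$ be a finite group with trivial centre. Let $N(G)$ be the set of generating quadruples $(g_1,\dots,g_4)$ of nontrivial elements with $g_1g_2g_3g_4=1$, taken up to simultaneous conjugation. The braid group $B_3$ acts on $N(G)$ through
$$\sigma_1(\mathbf g)=(g_1g_2g_1^{-1},g_1,g_3,g_4),\qquad \sigma_2(\mathbf g)=(g_1,g_2g_3g_2^{-1},g_2,g_4).$$
Let $U$ be the $\mathbb Q$-variety of monic separable cubic polynomials.

**1.1.1 Theorem** (Fried and Völklein [FV]). *The $G$-covers of $\mathbb P^1$ branched at $\infty$ and at the roots of some $f\in U$ are parametrized by a finite étale cover $\mathcal H\to U$ over $\mathbb Q$. Its geometric monodromy is the action of $B_3$ on $N(G)$. Each point of $\mathcal H(\mathbb Q)$ gives a regular extension of $\mathbb Q(t)$ with group $G$.*

In particular, the geometric components of $\mathcal H$ correspond to the braid orbits. We map $T=\mathbb P^1\setminus\{0,1,\infty\}$ to $U$ by
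$$s\longmapsto f_s=X^3-3sX+2s .$$
The discriminant of $f_s$ is $108s^2(s-1)$, and $f_1=(X-1)^2(X+2)$. Thus a suitable loop around $s=1$ acts as $\sigma_1$.

The points above $s=1$ on the smooth completion of $\mathcal H\times_UT$ will be called *cusps*. They correspond to the cycles of $\sigma_1$ on $N(G)$. The *width* of a cusp is its ramification index, which is the length of the cycle. The conjugacy class of $g_1g_2$ is constant on the cycle, and we call it the *class* of the cusp.

**1.1.2 Lemma.** *Let $\tau\in\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ raise the $|G|$-th roots of unity to the $k$-th power.*

1. *If a $G$-cover has local monodromy class $C$ at a point $P$, then its $\tau$-conjugate has class $C^k$ at $\tau(P)$.*
2. *If a cusp has class $C$, then its $\tau$-conjugate has class $C^k$.*

(With the opposite convention for the Galois action, $k$ is replaced by its inverse. This makes no difference below.)

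**Proof:** The first claim is the branch cycle lemma [FV], [MM]. It also holds for disconnected $G$-covers.

A cusp is represented by a $G$-cover over $\overline{\mathbb Q}((\varepsilon))$, where $\varepsilon^r=s-1$. If $r$ is sufficiently divisible, Abhyankar's lemma and purity extend it to an étale $G$-cover of $\{f_s\ne0\}$ over $\overline{\mathbb Q}[[\varepsilon]]$. The fibre at $\varepsilon=0$ is a possibly disconnected $G$-cover of $\mathbb A^1\setminus\{1,-2\}$. A loop around $1$ is the limit of a loop enclosing the two colliding branch points, so its monodromy class is that of $g_1g_2$. The construction commutes with the action of $\tau$ on the coefficients of power series. Hence the second claim follows from the first. $\square$

### 1.2 Octonions and elements of order three

Let $F$ be a field of characteristic different from $3$. Let $\mathbb O$ be the split octonion algebra over $F$, with norm $n$ and trace $\operatorname{tr}(u)=u+\bar u$. Then $G_2(F)=\operatorname{Aut}(\mathbb O)$.

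We use the following facts from [SV, Chap. 1]. Let $B$ be a proper composition subalgebra, and let $e\perp B$ satisfy $n(e)\ne0$. Then $B\oplus Be$ is a composition subalgebra, with product
$$(u+ve)(u'+v'e)=(uu'-n(e)\,\overline{v'}v)+(v'u+v\overline{u'})e. \tag{1}$$
Conversely, (1) defines a composition algebra for any associative composition algebra $B$ and any prescribed $n(e)\neq0$. Isomorphisms between composition subalgebras of $\mathbb O$ extend to automorphisms of $\mathbb O$. Over a finite field, every octonion algebra is split.

Put
$$Q=\{a\in\mathbb O\mid \operatorname{tr}(a)=-1,\ n(a)=1\},\qquad g_a(u)=au\bar a .$$
For $a\in Q$ we have $a^2+a+1=0$. So $F[a]$ is a two-dimensional étale composition algebra, and $G_2(F)$ is transitive on $Q$.

The equations of $Q$ define a smooth scheme over $\mathbb Z[1/3]$. Therefore an identity with integer coefficients among elements of $Q$ holds over $F$ once it holds over $\mathbb C$. In particular, $g_a$ lies in $G_2(F)$ by Zorn's criterion [BP, Section 3].

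The map $g_a$ is the identity on $F[a]$ and is left multiplication by $\bar a$ on $F[a]^\perp$. Hence it has order three, its fixed algebra is exactly $F[a]$, and it determines $a$. Moreover $\gamma g_a\gamma^{-1}=g_{\gamma(a)}$ for $\gamma\in G_2(F)$, and $g_a^{-1}=g_{\bar a}$. Thus
$$\mathcal C=\{g_a\mid a\in Q\}$$
is a conjugacy class closed under inversion.

### 1.3 Invariants of triples

For $a_1,a_2,a_3\in Q$ we write $g_i=g_{a_i}$ and set
$$x=\operatorname{tr}(a_2a_3),\quad y=\operatorname{tr}(a_1a_3),\quad z=\operatorname{tr}(a_1a_2),\quad b=\operatorname{tr}(a_1a_2a_3)-1 .$$
The last trace does not depend on the bracketing. We define $c$ by
$$xyz+x^2+y^2+z^2+b(x+y+z)+c=0 .$$

Let $\alpha$ and $\beta$ be the class functions on $G_2$ which restrict, on a maximal torus, to the sum of the six short roots and of the six long roots, respectively. They are defined over $\mathbb Z$. Since they are the orbit sums of the two fundamental weights, they determine the geometric conjugacy class of the semisimple part of an element.

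**1.3.1 Theorem** (Boalch and Paluba [BP, Section 4]). *One has*
$$\alpha(g_1g_2g_3)=c+3b+2,\qquad \beta(g_1g_2g_3)=-b^3+3b^2+3bc+3b-2 .$$

In the notation of [BP] we have $a_i=-(1+v_i)/2$, and $x,y,z,b,c$ are the coordinates used there. The formulae are proved over $\mathbb C$, so they hold over $F$ by Section 1.2.

The braid action is also given in [BP]; here is a direct derivation. Since $g_1g_2g_1^{-1}$ belongs to the octonion
$$a_1a_2\bar a_1=-1-za_1-a_2-a_1a_2 ,$$
and similarly for the indices $2,3$, the braids fix $b$ and $c$ and act by
$$\sigma_1(x,y,z)=(y,\,-b-x-yz,\,z),\qquad \sigma_2(x,y,z)=(x,\,z,\,-b-y-xz). \tag{2}$$

**1.3.2 Proposition.** *Let $F$ be finite, and let $(x,y,z,b)\in F^4$ with $\delta:=(z-2)(z+1)\neq0$. Put $D=b^2+b-1-c$.*

1. *If $D\ne0$, there is a triple in $Q^3$ with these invariants. It is unique up to $G_2(F)$, and it generates the algebra $\mathbb O$.*
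2. *If $D=0$, then $\langle g_1,g_2,g_3\rangle\ne G_2(F)$ for every triple with these invariants.*

**Proof:** Consider a triple with the given invariants, and put $K=F[a_1]$. Write $a_2=\kappa+i$ with $\kappa\in K$ and $i\perp K$. The conditions $\operatorname{tr}(\kappa)=-1$ and $\operatorname{tr}(a_1\kappa)=z$ give
$$\kappa=\tfrac13\bigl(-1-z+(1-2z)a_1\bigr),\qquad n(i)=1-n(\kappa)=-\delta/3\neq0 .$$
So $a_1$ and $a_2$ generate a quaternion algebra $H=K\oplus Ki$, with basis $1,a_1,a_2,a_1a_2$.

Write $a_3=h+e$ with $h\in H$ and $e\perp H$. The element $h$ is determined by the four traces
$$r=\operatorname{tr}(h),\quad y=\operatorname{tr}(a_1h),\quad x=\operatorname{tr}(a_2h),\quad d=\operatorname{tr}(a_1a_2h).$$
For every $h\in H$ these satisfy
$$-\delta\, n(h)=x^2+y^2+xyz+r^2+d^2+(r+d)(x+y)+(1-z)rd .$$
Indeed, for $n(h)=1$ this is Fricke's relation [BP, Section 1], and the general case follows by homogeneity. With $r=-1$ and $d=b+1$ we obtain
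$$n(e)=1-n(h)=D/\delta .$$

Suppose $D\ne0$. Then $\mathbb O=H\oplus He$ is generated by the triple. By (1), its multiplication and the coordinates of the triple depend only on the invariants. This proves uniqueness. For existence, double $F[X]/(X^2+X+1)$ twice, with the above values of $n(i)$ and $n(e)$, and define the triple by the same formulae.

Suppose $D=0$. Choose $e_0\perp H$ with $n(e_0)\neq0$. Then $e=ve_0$ with $v\in H$ and $n(v)=0$. By (1), $H\oplus(vH)e_0$ is a proper subalgebra. It contains $a_1,a_2,a_3$, so it is stable under $g_1,g_2,g_3$. It cannot be stable under $G_2(F)$, since this group is transitive on $Q$ and $Q$ generates $\mathbb O$. $\square$

**1.3.3 Lemma.** *If $z=\lambda+\lambda^{-1}$, the eigenvalues of $g_1g_2$ on $\mathbb O$ are*
$$1,\ 1,\ \lambda^2,\ \lambda^{-2},\ \lambda,\ \lambda,\ \lambda^{-1},\ \lambda^{-1}.$$
*They determine $\lambda$ up to inversion.*

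**Proof:** By Zariski density we may assume $\delta\ne0$ and write $\mathbb O=H\oplus He_0$ as above. By (1), the element $g_1g_2$ acts on $H$ as conjugation by $a_1a_2$, and on $He_0\cong H$ as right multiplication by $\overline{a_1a_2}$. This gives the list.

After removing the first two entries, a value other than $\lambda^{\pm1}$ can occur twice only if it is $\pm1$. A parameter equal to $\pm1$ would occur at least four times. This proves the second claim. $\square$

### 1.4 Maximal subgroups

We need the following case of the classifications of Kleidman [Kl] and Cooperstein [Co]. For the description by subalgebras see [Wi, Section 4.3].

**1.4.1 Theorem.** *Let $q=p^f$ with $p\ge5$ and $f>1$, or let $q=8$. Every maximal subgroup of $G_2(q)$ is one of the following:*

1. *a parabolic subgroup;*
2. *the stabilizer of a composition subalgebra of dimension $2$ or $4$;*
3. *a conjugate of $G_2(q_0)$, where $\mathbb F_{q_0}$ is a proper subfield of $\mathbb F_q$;*
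4. *for $p\geq 5$ only, a group isomorphic to $\mathrm{PGL}_2(q)$, $\mathrm{PSL}_2(8)$ or $\mathrm{PSL}_2(13)$.*

## 2 The proof of Theorem 1

Let $m$ be prime to $p$, and let $\zeta\in\overline{\mathbb F}_p$ be a primitive $m$-th root of unity. Put
$$\theta=\zeta+\zeta^{-1},\qquad \mathbb F_q=\mathbb F_p(\theta),\qquad G=G_2(q).$$
Thus $q=p^f$, where $f$ is the order of $p$ in $(\mathbb Z/m)^\times/\pm1$. We assume that $f>1$, and that either $p\ge5$ or $q=8$. The group $G$ is simple.

### 2.1 Construction of the braid orbit

For $b=0$ and $c=-4$ we get Cayley's cubic
$$xyz+x^2+y^2+z^2=4,$$
on which $D=3\neq0$. Each of its $\overline{\mathbb F}_p$-points has the form
$$(x,y,z)=-\bigl(u+u^{-1},\ uw+(uw)^{-1},\ w+w^{-1}\bigr),$$
where $(u,w)$ is unique up to simultaneous inversion. Formula (2) becomes
$$\sigma_1(u,w)=(uw,w),\qquad\sigma_2(u,w)=(u,u^{-1}w).$$
So $B_3$ acts through its standard surjection onto $\mathrm{SL}_2(\mathbb Z)$. Its orbits are the sets $P_l$ of points for which $u$ and $w$ generate the group $\mu_l$. Taking exponents identifies $P_m$ with the set of vectors of order $m$ in $(\mathbb Z/m)^2$, modulo $\pm1$.

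The pair $(u,w)=(1,\zeta)$ gives the invariants
$$(x,y,z,b)=(-2,-\theta,-\theta,0). \tag{3}$$
Since $\theta\notin\mathbb F_p$, we have $\delta\ne0$. Let $(a_1,a_2,a_3)$ be the triple over $\mathbb F_q$ given by Proposition 1.3.2; it is written out in the Appendix. Put
$$g_4=(g_1g_2g_3)^{-1},\qquad \mathbf g=(g_1,g_2,g_3,g_4).$$

Let $\Omega$ be the braid orbit of the conjugacy class of $\mathbf g$. The invariants give a $B_3$-equivariant map $\Omega\to P_m$. By uniqueness, its fibre over (3) is a single point. Hence the map is a bijection.

### 2.2 Proof of Theorem 1

**2.2.1 Proposition.** *The tuple $\mathbf g$ generates $G$, and $g_4\neq1$. If $p\ge5$, then $g_4$ has order $2p$. If $p=2$, then $g_4$ is unipotent.*

**Proof:** By Theorem 1.3.1, both $\alpha$ and $\beta$ take the value $-2$ on $g_4$. They take the same values on the torus element where three short roots with sum zero have the values $-1,-1,1$. Hence the semisimple part of $g_4$ is an involution for odd $p$, and is trivial for $p=2$.

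Let $p\ge5$, and suppose that $g_4$ is an involution. Put $\Gamma=\langle g_1,g_2,g_3\rangle$, and let $\mathfrak g$ be the Lie algebra of derivations of $\mathbb O$. It is a self-dual module of dimension $14$.

A derivation commuting with $g_a$ preserves the étale algebra $\mathbb F_q[a]$, and so kills $a$. Since the triple generates $\mathbb O$, we get $\mathfrak g^\Gamma=0$. Scott's inequality [Sc] therefore reads
$$\sum_{\nu=1}^4\operatorname{codim}\mathfrak g^{g_\nu}\ \ge\ 2\cdot14 .$$
But the centralizer of an element of $\mathcal C$ has type $A_2$, and that of an involution has type $A_1A_1$. So the left side is $6+6+6+8=26$, a contradiction. Thus the unipotent part of $g_4$ is nontrivial. It lies in a group of type $A_1A_1$, so $g_4$ has order $2p$.

We now show that $\Gamma$ lies in none of the groups of Theorem 1.4.1.

*Case 1.* A parabolic subgroup preserves the weight filtration $\mathbb O_{\ge j}$ of a nontrivial cocharacter. Here $\mathbb O_{\ge0}$ is a proper subalgebra, $\mathbb O_{>0}$ consists of nilpotent elements, and $\mathbb O/\mathbb O_{\ge0}$ is dual to $\mathbb O_{>0}$. Suppose $g_a$ preserves the filtration. Its fixed algebra is reduced, so it fixes no nonzero vector of $\mathbb O_{>0}$. By duality it fixes no nonzero vector of $\mathbb O/\mathbb O_{\ge0}$. Hence $a\in\mathbb O_{\ge0}$. This cannot hold for all three generators of $\mathbb O$.

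*Case 2.* Suppose $g_a$ stabilizes a composition subalgebra $B$ of dimension $2$ or $4$. In the first case it acts trivially on $B$, since it has order three. In the second case it acts by an inner automorphism. Either way it fixes a plane in $B$. This plane must be $\mathbb F_q[a]$, so $a\in B$. Again this cannot hold for all three generators.

*Case 3.* If $g_a\in G_2(q_0)$, then $a$ is defined over $\mathbb F_{q_0}$, because $g_a$ determines $a$. So this case would force $z=-\theta$ to lie in $\mathbb F_{q_0}$.

*Case 4.* These groups contain no element of order $2p$ with $p\ge5$.

Hence $\Gamma=G$. Finally, $g_4\neq1$, since otherwise $G=\langle g_1,g_2\rangle$ would stabilize $H$. $\square$

Thus $\Omega\subseteq N(G)$. Let $\mathcal H_\Omega$ be the corresponding geometric component of $\mathcal H$.

**2.2.2 Proposition.** *The component $\mathcal H_\Omega$ is defined over $\mathbb Q$.*

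**Proof:** Let $\tau$ and $k$ be as in Lemma 1.1.2, and let $\Omega'$ be the braid orbit of $\tau(\mathcal H_\Omega)$. The integer $k$ is prime to $6m$, since $6$ and $m$ divide $|G|$.

By Lemma 1.1.2(1), the first three entries of every tuple in $\Omega'$ lie in $\mathcal C$. Hence these tuples have invariants, and $b,c$ are constant on $\Omega'$. Their fourth entry is conjugate to $g_4^k$, which has the same semisimple part as $g_4$. Theorem 1.3.1 with $\alpha=\beta=-2$ gives
$$c=-4-3b,\qquad b(b+3)^2=0 .$$
So $(b,c)$ is either $(0,-4)$ or $(-3,5)$.

The values of $z$ on $\Omega$ are the numbers $-(w+w^{-1})$ with $w\in\mu_m$. Apply Lemma 1.3.3 with $\lambda=-w$, together with Lemma 1.1.2(2). Since $k$ is odd, we find:

$$\tau \text{ sends a cusp with } z=-(w+w^{-1}) \text{ to a cusp with } z=-(w^k+w^{-k}). \tag{4}$$

Thus $z$ takes the same set of values on $\Omega'$ as on $\Omega$.

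In particular, some tuple in $\Omega'$ has $z=-\theta$, and so $\delta\ne0$. For $(b,c)=(-3,5)$ we have $D=0$. By Proposition 1.3.2(2), this tuple would then fail to generate $G$. Hence $(b,c)=(0,-4)$, and $\Omega'$ maps onto some $P_l$.

Comparing the values of $z$ gives $l=m$. Therefore $\Omega'$ contains a tuple with invariants (3). By Proposition 1.3.2(1), this tuple is conjugate to $\mathbf g$. So $\Omega'=\Omega$. $\square$

Let $X$ be the smooth completion of the $\mathbb Q$-curve $\mathcal H_\Omega\times_UT$.

**2.2.3 Proposition.** *The curve $X$ is a $\mathbb Q$-form of $X_1(m)$. If $m\in\{5,7,8,9,12\}$, then $X\cong\mathbb P^1_{\mathbb Q}$.*

**Proof:** The standard map $B_3\to\mathrm{SL}_2(\mathbb Z)$ is the monodromy on the first homology of the elliptic curves $Y^2=f$, for $f\in U$. By Section 2.1, the complex cover $X\to\mathbb P^1$ therefore parametrizes the points of order $m$, up to sign, on $Y^2=f_s$. This curve has invariant
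$$j=\frac{1728\,s}{s-1},$$
which is a coordinate on the $s$-line. So $X_{\mathbb C}$ is $X_1(m)$ with its usual map to the $j$-line.

For the five listed values of $m$ the genus is zero. It thus suffices to find a rational divisor of odd degree on $X$. The cusps of a given width form a rational divisor. They correspond to the cycles of that length of the map $(r,r')\mapsto(r+r',r')$ on $P_m$.

*The cases $m=7,9$.* The fixed points are $\pm(r,0)$ with $r$ a unit. So there are exactly three cusps of width one.

*The cases $m=8,12$.* A cycle of length two requires $r'=m/2$. There are exactly two such points in $P_m$. They have $r=\pm1,\pm3$ for $m=8$, and $r=\pm1,\pm5$ for $m=12$. In both cases $\sigma_1$ exchanges them. So there is exactly one cusp of width two.

*The case $m=5$.* The cover of the $j$-line has a unique nontrivial geometric automorphism, which is therefore defined over $\mathbb Q$. The quotient is a form of the cover $X_0(5)\to\mathbb P^1$. That cover has no nontrivial automorphisms, so the quotient is the standard model
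$$j=\frac{(h^2+10h+5)^3}{h},\qquad j-1728=\frac{(h^2+22h+125)(h^2+4h-1)^2}{h}.$$

The double cover $X\to X_0(5)$ has two branch points. As $X_1(5)$ has no elliptic points, they are the roots of $h^2+22h+125$. Hence $X$ has an equation
$$v^2=\eta\,(h^2+22h+125),\qquad \eta\in\mathbb Q^\times .$$

The two cusps of width five lie above $h=\infty$, so their field of definition is $\mathbb Q(\sqrt\eta)$. They have $w=\zeta^{\pm1}$ and $w=\zeta^{\pm2}$, respectively. By (4), an element $\tau$ exchanges them exactly when $k\equiv\pm2\pmod5$. Thus $\mathbb Q(\sqrt\eta)=\mathbb Q(\sqrt5)$, and we may take $\eta=5$. Then $(h,v)=(0,25)$ is a rational point of $X$. $\square$

**End of the proof of Theorem 1:** Choose $m$ from the following table.

| $m$ | condition on $p$ | $q$ |
|---|---|---|
| $5$ | $p\equiv\pm2 \pmod 5$ | $p^2$ |
| $8$ | $p\equiv\pm3 \pmod 8$ | $p^2$ |
| $12$ | $p\equiv\pm5 \pmod{12}$ | $p^2$ |
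| $7$ | $p\equiv\pm2,\pm3 \pmod 7$ | $p^3$ |
| $9$ | $p\equiv\pm2,\pm4 \pmod 9$ | $p^3$ |

A prime $p\ge5$ misses the first three rows exactly when $p\equiv\pm1,\pm49\pmod{120}$. It misses the last two exactly when $p\equiv\pm1,\pm8\pmod{63}$. For $G_2(8)$ take $p=2$ and $m=7$.

In each case $X(\mathbb Q)$ is infinite by Proposition 2.2.3, so $\mathcal H_\Omega$ has rational points. Theorem 1.1.1 gives the required extensions, and Proposition 2.2.1 gives their ramification indices. $\square$

**2.2.4 Remark.** Propositions 2.2.1 and 2.2.2 place no upper bound on $m$. The congruence conditions in Theorem 1 come only from the need for rational points on $X$.

## 3 Appendix: The explicit triple

Put $\delta=(\theta+2)(\theta-1)$. Start from $K=\mathbb F_q[a_1]$ with $a_1^2+a_1+1=0$, a two-dimensional algebra. Using (1), form
$$H=K\oplus Ki,\quad n(i)=-\delta/3,\qquad\qquad \mathbb O=H\oplus He,\quad n(e)=3/\delta .$$
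The triple with invariants (3) consists of $a_1$ and
$$a_2=\frac{\theta-1+(2\theta+1)a_1}{3}+i,$$
$$a_3=\frac{-(\theta^2+\theta+1)+(\theta^2-4)a_2-(2\theta+1)a_1a_2}{\delta}+e .$$
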